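# A flocking transition in the Boltzmann equation for reversibly reacting hard spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lier proposed a kinetic theory in which hard-sphere "birds" undergo reversible, chemostatted reactions with "air". Using a Maxwellian ansatz, he reported that grazing collisions can make the momentum damping coefficient $\alpha$ negative. We show that this ansatz in fact gives $\alpha>0$ for every reaction probability. We then prove that the model does flock, by a different mechanism. For any mass ratio we construct a reaction probability for which the Boltzmann equation, with no closure and a self-consistent bird temperature, has a continuous flocking transition as the affinity is raised. We obtain $\alpha$ and the cubic coefficient $\beta>0$ explicitly in a controlled limit, and we prove that the flocks exist and are linearly stable.

## I. Introduction

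For a uniform state, the Toner-Tu equations [2] reduce to

$$\partial_t\mathbf v_0=-\alpha\,\mathbf v_0-\beta|\mathbf v_0|^2\mathbf v_0 ,\tag{1}$$

where $\mathbf v_0$ is the mean bird velocity. A microscopic theory of the transition in (1) has two things to establish:

1. The disordered steady state loses stability, so that $\alpha$ changes sign.
2. The growth saturates in a stable ordered state, which near a continuous onset requires $\beta>0$.

Kinetic theories of Vicsek-like particles do this by assuming self-propulsion and an alignment rule [3,4]. Alignment can also emerge from mechanical collisions of self-propelled particles [5,6], and thermodynamically consistent lattice flocks are known [7]. Lier [1] asked whether self-propulsion can be dispensed with too. His birds are structureless spheres, every collision is reversible and conserves momentum and total energy, and a chemostat is the only drive. He addressed the first point by evaluating $\alpha$ numerically for Maxwellian birds at the temperature of the air. The bird temperature, $\beta$ and the ordered state were left open.

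Here we settle both points within that model. The first has to be redone, because the expression for $\alpha$ in [1] turns out to be strictly positive. The flocking we find relies on two effects that a Maxwellian misses. A bird can make two frontal collisions with air before it meets another bird. In addition, a fast reaction depletes the velocities on which it acts, an effect familiar from chemical kinetics [8,9].

Our method is a perturbation around the elastic gas, in the spirit of work on driven granular media [10,11]. Those works, and recent results on thermostatted gases [12], concern regimes with a unique steady state. We instead construct steady states that break rotational symmetry.

Sec. II defines the model and our reaction probability. Sec. III explains why the Maxwellian closure fails and gives an exact reduction to replace it. Sec. IV states and proves the transition. The longer derivations are in the Appendices.

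## II. Microscopic model

### A. Boltzmann equation

Birds (B) and air particles (A) are hard spheres in three dimensions. As in the computation of $\alpha$ in [1], the air is a bath at rest, with density $n_A$ and normalized Maxwellian $M_A$ at temperature $T_A$. A "flap" is a bird-air collision that releases an energy $\Delta E>0$, and an "unflap" is its inverse. We write

$$\gamma=\frac{m_A}{m_A+m_B},\qquad \mu_r=\gamma m_B,\qquad a^2=\frac{2\Delta E}{\mu_r}.$$

We measure velocities in units of $a$ and lengths in units of $(\pi n_Bd_B^2)^{-1}$, where $n_B$ and $d_B$ are the mean bird density and the bird diameter. The bird distribution, normalized to unit mean density, obeys

$$\partial_tf+\mathbf v\cdot\nabla f=Q^+(f,f)-\nu_ff+Lf .\tag{2}$$

The first two terms on the right describe elastic bird-bird collisions. Here $\nu_f(\mathbf v)=\int|\mathbf v-\mathbf v_*|f(\mathbf v_*)\,d\mathbf v_*$ and

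$$\int\Psi\,Q^+(f,h)=\iint f(\mathbf v)h(\mathbf v_*)\,|\mathbf v-\mathbf v_*|\Big\langle\Psi\Big(\tfrac{\mathbf v+\mathbf v_*}2+\tfrac{|\mathbf v-\mathbf v_*|}2\mathbf e\Big)\Big\rangle_{\mathbf e},\tag{3}$$

where $\langle\cdot\rangle_{\mathbf e}$ is the average over unit vectors.

### B. Bird-air collisions

Let $\mathbf u=\mathbf v-\mathbf w$ be the velocity of a bird relative to an air particle. Let $\psi$ be its angle with the line of centers $\mathbf n$, and put $s=u\cos\psi>0$ and $t=u\sin\psi$. A flap ($+$) or unflap ($-$) gives the bird the velocity

$$\mathbf v'_\pm=\mathbf v-\gamma\big(s+\sqrt{s^2\pm1}\big)\mathbf n .\tag{4}$$

These events have probabilities $p_\pm F^\pm$, and otherwise the particles pass each other unchanged. Microscopic reversibility and the chemostat impose [1]

$$F^+=F(s,t),\qquad F^-=F(\sqrt{s^2-1},t)\,\mathbf 1_{s>1},\qquad \frac{p_+}{p_-}=e^{(\Delta\mu-\Delta E)/k_bT_A},\tag{5}$$

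where $p_++p_-=1$ and $\Delta\mu$ is the affinity. The function $0\le F\le1$ is the free input of the model. With $d_{BA}$ the mean of the two diameters,

$$\int\Psi\,Lf=\frac{n_Ad_{BA}^2}{\pi n_Bd_B^2}\sum_\pm p_\pm\int_{s>0}d\mathbf v\,d\mathbf w\,d\mathbf n\;sF^\pm f(\mathbf v)M_A(\mathbf w)\big[\Psi(\mathbf v'_\pm)-\Psi(\mathbf v)\big].\tag{6}$$

### C. Strokes

A frontal flap against air at rest sends the velocity $x\mathbf e$ to $-\phi(x)\mathbf e$, where

$$\phi(x)=\gamma\big(x+\sqrt{x^2+1}\big)-x .$$

For $x\ge0$ we have $|\phi'|<1$, and $\phi$ has the fixed point $x_*=\gamma/(2\sqrt{1-\gamma})$. Choose $0<x_1<x_*<x_2<2x_*$, and set $z_i=\phi(x_i)$ and $y_i=\phi(z_i)$. Two frontal flaps in succession, which we call a stroke, act as

$$x_i\mathbf e\ \to\ -z_i\mathbf e\ \to\ y_i\mathbf e .$$

Since $\phi$ contracts towards $x_*$, we have $z_i>0$, $y_1>x_1$ and $0<y_2<x_2$. Stroke 1 is therefore a thrust and stroke 2 is a brake.

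We want the second flap to act almost exclusively on birds that have just made the first. A slight adjustment of the impact angle achieves this. Appendix B gives an angle $\psi_i(u)=O(|u-x_i|^{1/2})$, defined on one side of $x_i$, for which the outgoing speed is exactly $z_i$.

Let $\delta$ be small. We allow flaps only in the following windows, where "volume" means the volume of the spherical shell in velocity space.

| Window | Relative speed $u$ | Angle | Flap rate |
|---|---|---|---|
| thrust | interval with endpoint $x_1$, volume $\delta w_1$ | $\psi_1(u)$ | $p_+k_1$ |
| brake | interval with endpoint $x_2$, volume $\delta w_2$ | $\psi_2(u)$ | $p_+k_2$ |
| two relays | $z_i-\delta^2<u<z_i+\delta^2$ | $0$ | $p_+k_0$ |

At each such $u$, the function $F$ is constant for $\psi$ within $\delta^3$ of the listed angle and zero elsewhere. The constant is fixed by the listed rate, and $F\le1$ holds once $n_A$ is large enough. We take $k_bT_A/m_A=\delta^8$.

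Equation (5) now determines the unflaps. At fixed $u$, the measure $s\,d\mathbf n$ integrated over the azimuth is $2\pi t\,dt/u$. Windows $i=1,2$ therefore have inverse windows $j=i+2$ with

$$x_j=\sqrt{x_i^2+1},\qquad w_j=\frac{x_j}{x_i}w_i,\qquad k_j=\frac{x_i}{x_j}k_i .$$

These send $x_j\mathbf e$ to $y_j\mathbf e$, with $y_j=(1-\gamma)x_j-\gamma x_i$. For equal masses the unflap lands in a relay, and the final value is $y_j=-y_i$ instead. In both cases $|y_j|<x_j$, which is all we need.

We denote the actual rates by $\tilde k_j$. They equal $p_+k_j$ for $j=1,2$ and $p_-k_j$ for $j=3,4$. We take $(x_1,x_2)$ in the open dense set on which no other coincidences between speeds occur (Appendix B).

## III. Coarse-graining the microscopic model

### A. The Maxwellian closure cannot flock

Let $M$ be the normalized Maxwellian with mean $\mathbf v_0$ and variance $\theta=k_bT_B/m_B$ per component. By (4), every collision has $(\mathbf v'_\pm-\mathbf v)\cdot\mathbf u<0$. The mean acceleration at relative velocity $\mathbf u$ is thus $-\eta(u)\mathbf u$ with $\eta\ge0$.

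For Maxwellian birds, $\mathbf u$ has density $\mathcal G(\mathbf u-\mathbf v_0)$, where $\mathcal G$ is a centered isotropic Gaussian. Symmetrizing in $\mathbf u$ gives

$$\mathbf v_0\cdot\!\int\mathbf v\,LM=-\frac12\int\eta(u)\,(\mathbf u\cdot\mathbf v_0)\big[\mathcal G(\mathbf u-\mathbf v_0)-\mathcal G(\mathbf u+\mathbf v_0)\big]d\mathbf u .\tag{7}$$

The bracket has the sign of $\mathbf u\cdot\mathbf v_0$. A moving Maxwellian is therefore always slowed down, for any nonzero $F$, any affinity and any two temperatures.

Appendix A confirms this directly from the formula for $\alpha$ in [1]. The negative values in Figs. 4 and 5 of [1] are incompatible with that formula. We have not identified their origin.

Changing the scattering law would not help once the bird temperature is allowed to adjust. Consider any isotropic law of velocity jumps $\Delta\mathbf v$, and let $\langle\!\langle\cdot\rangle\!\rangle$ be the rate-weighted average over a Maxwellian at rest. Differentiating $M$ with respect to $\mathbf v_0$ gives $\alpha=-\langle\!\langle\mathbf v\cdot\Delta\mathbf v\rangle\!\rangle/3\theta$. Energy balance requires $\langle\!\langle2\mathbf v\cdot\Delta\mathbf v+|\Delta\mathbf v|^2\rangle\!\rangle=0$. Together these yield the Einstein relation

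$$\alpha=\frac{\langle\!\langle|\Delta\mathbf v|^2\rangle\!\rangle}{6\theta}>0 .\tag{8}$$

### B. Exact balance equations

For our $F$, the correction to the Maxwellian has total mass $O(\delta)$. Part of it sits in the windows, however, and so it changes the source terms at leading order.

The correct sources have a simple interpretation. Bird-bird collisions feed a window with flux density $\nu M$, where $\nu=\nu_M$. A bird that arrives there starts a stroke with probability $\tilde k_j/(\tilde k_j+\nu)$. The momentum and energy sources are then $\delta\,\mathbf S$ and $\delta\,\Pi$, with

$$\begin{pmatrix}\mathbf S\\ \Pi\end{pmatrix}=\sum_{j=1}^4w_j\left\langle\frac{\tilde k_j\,\nu M}{\tilde k_j+\nu}(x_j\mathbf e)\begin{pmatrix}(y_j-x_j)\,\mathbf e\\ \tfrac12(y_j^2-x_j^2)\end{pmatrix}\right\rangle_{\mathbf e}.\tag{9}$$

The thrust evades (7) because it consists of two collisions. The relation (8) is evaded because the effective rates depend on $\mathbf v_0$ through $\nu$.

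To make this precise, fix a periodic box. We call a uniform steady state *linearly stable* if the linearization of (2) at fixed bird number has its spectrum in $\operatorname{Re}\lambda<0$ for every Fourier mode. The two zero modes that rotate a flock are excepted. The function space is $L^1$ with weight $(1+v^2)^2$. Appendix C proves the following.

**Lemma.** Let $(\mathbf v_0,\theta,p_-)$ range over a compact box with $\theta>0$ and $0\le p_-\le\frac12$. For small $\delta$ there are smooth, $O(3)$-covariant functions $(\mathbf S_\delta,\Pi_\delta)$ with these properties.

1. They converge to (9), with all derivatives, as $\delta\to0$ and then $k_0\to\infty$.
2. Each of their common zeros gives an exact nonnegative steady solution $f=M+O(\delta)$ of (2), with mean $\mathbf v_0$ and variance $\theta$.
3. Let $J$ be their Jacobian with respect to mean velocity and mean energy at such a zero. If $\mathbf v_0=0$, the linearization of (2) has four small eigenvalues. They equal $\delta(1+O(\delta))$ times the diagonal entries of $J$, and the rest of the spectrum is stable.
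4. If $\mathbf v_0\ne0$, the state is linearly stable provided the speed-energy block of $J$ has positive determinant and trace below a fixed negative number.

We define $\alpha$ and $\beta$ by expanding on the surface $\Pi_\delta=0$:

$$\delta\,\mathbf S_\delta=-\alpha\mathbf v_0-\beta|\mathbf v_0|^2\mathbf v_0+\dots$$

By item 3, the true relaxation rate of momentum in the disordered state is $\alpha(1+O(\delta))$, so it changes sign exactly when $\alpha$ does.

## IV. Growth rate

**Theorem.** Fix any masses $m_A,m_B$, any $\Delta E>0$ and any periodic box.

(a) There are $F$, $n_A$, $T_A>0$ and affinities $0<\Delta\mu_1<\Delta\mu_c$ for which (2) has a branch of isotropic steady states on $\Delta\mu>\Delta\mu_1$, and:

- For $\Delta\mu<\Delta\mu_c$, the isotropic state has $\alpha>0$ and is linearly stable.
- For every $\Delta\mu>\Delta\mu_c$ it has $\alpha<0$, and there are linearly stable steady states with $\mathbf v_0\neq0$ pointing in any direction.
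- The transition is continuous, with $\beta>0$ and $|\mathbf v_0|^2\simeq-\alpha/\beta\propto\Delta\mu-\Delta\mu_c$ near onset.

(b) Other choices of $F,n_A,T_A,\Delta\mu$ give linearly stable flocks whose polarization $|\langle\mathbf v\rangle|/\langle|\mathbf v|\rangle$ is arbitrarily close to any given number in $(0,1)$.

We prove this by solving (9) in a limit and showing that the solution persists.

### A. A solvable limit

We make the thrust slow and the brake fast compared with bird-bird collisions. For a small number $\epsilon$, set

$$k_1=1,\quad k_2=\epsilon^{-2},\quad w_1=\frac{2}{\epsilon(y_1^2-x_1^2)},\quad w_2=\frac2{x_2^2-y_2^2},\quad p_-=\epsilon q\,\frac{x_4}{x_2}.$$

By (5), $q$ decreases to zero as $\Delta\mu\to\infty$. Define

$$\mathbf V=\epsilon\mathbf v_0,\quad\Theta=\epsilon^2\theta,\quad E=\tfrac12(V^2+3\Theta),\quad r=\frac{V^2}{\Theta},\quad c_j=\frac{2x_j}{x_j+y_j}.$$

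Note that $c_1<1$, while $c_2>1$ and $c_4>1$.

Let $\hat M$ be the Maxwellian with parameters $(\mathbf V,\Theta)$ and let $\hat\nu=\nu_{\hat M}$. Then $M(x\mathbf e)=\epsilon^3\hat M(\epsilon x\mathbf e)$ and $\nu(x\mathbf e)=\epsilon^{-1}\hat\nu(\epsilon x\mathbf e)$. The mean speed of $\hat M$ has the form

$$N=\hat\nu(0)=\sqrt\Theta\,\Gamma(r).$$

With $M_0=\hat M(0)$ and $\ell=2\Gamma'/\Gamma$, we have

$$\nabla\hat M(0)=M_0\mathbf V/\Theta,\qquad\nabla\hat\nu(0)=-\ell N\,\mathbf V/\Theta .$$

As $\epsilon\to0$, the factor $\tilde k_j\nu/(\tilde k_j+\nu)$ behaves as $1$, $\hat\nu/\epsilon$, $O(\epsilon)$ and $q\hat\nu/[\epsilon(q+\hat\nu)]$ for $j=1,2,3,4$ respectively. We expand (9) using $\langle\mathbf e\mathbf e\rangle_{\mathbf e}=\mathbf 1/3$. The rescaled sources $\hat{\mathbf S}=\epsilon^{-3}\mathbf S$ and $\hat\Pi=\epsilon^{-2}\Pi$ are smooth in $\epsilon$, and at $\epsilon=0$ they equal

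$$\hat{\mathbf S}=\frac{M_0}{3\Theta}\Big[c_1-c_2N\big(1-\ell(r)\big)-bc_4q+O(q^2)\Big]\mathbf V,\tag{10a}$$

$$\hat\Pi=M_0\big[1-N-bq+O(q^2)\big],\tag{10b}$$

where $b=\frac12w_4(x_4^2-y_4^2)>0$. These are the sources of $\mathbf V$ and $E$ in the common time unit $(\delta\epsilon^4)^{-1}$.

Appendix D shows that $\ell$ decreases strictly from $\frac13$ to $0$, and that

$$\Gamma(0)=\sqrt{8/\pi},\qquad\ell(r)=\tfrac13-\tfrac4{45}r+O(r^2).\tag{11}$$

### B. Case $\Delta\mu=\infty$

At $q=0$, energy balance gives $N=1$. The isotropic state thus has $\Theta=\pi/8$ and $M_0=8/\pi^3$. From (10a) and (11), to leading order,

$$\alpha=\delta\epsilon^4\,\frac{64}{9\pi^4}\,(2c_2-3c_1),\qquad\beta\big|_{\alpha=0}=\delta\epsilon^6\,\frac{2048}{135\pi^5}\,c_2 .\tag{12}$$

The damping is negative precisely when $c_1/c_2>2/3$. In that case (10) has exactly one flock up to rotations, given by

$$\ell(r)=1-\frac{c_1}{c_2},\qquad\Theta=\frac1{\Gamma(r)^2},\qquad V=\frac{\sqrt r}{\Gamma(r)} .\tag{13}$$

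Since $N=1$, its polarization is $V$. This rises from $0$ to $1$ as $c_1/c_2$ goes from $2/3$ to $1$. The speed-energy block has negative trace and positive determinant along the whole branch (Appendix D).

Every value of $c_1/c_2$ in $(0,1)$ is available for every mass ratio. Indeed, the ratio tends to $1$ as $x_1,x_2\to x_*$. It tends to $0$ as $x_1\to0$, because $\phi(\phi(0))>0$. For example, equal masses with $x_1=7/24$ and $x_2=5/12$ give $y_1=(\sqrt{73}-3)/16$, $y_2=(\sqrt{10}-1)/6$ and $c_1/c_2\approx0.85$.

At fixed direction the zero (13) is nondegenerate. It therefore persists, with the signs of its trace and determinant, when we take $q>0$ and $\epsilon$ small, then $k_0$ large, then $\delta$ small. The Lemma gives part (b).

The threshold $2/3$ has a direct meaning. In a drifting gas, both strokes act preferentially on birds moving with the drift. The brake, however, is limited by its supply of birds, and velocities along the drift have a lower collision frequency $\nu$. This removes one third of the brake's directional bias. The two strokes can then cancel in energy while leaving a net forward force.

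### C. Case $\Delta\mu<\infty$

Start from a pair $(x_1,x_2)$ with $c_1/c_2=2/3$. Near the isotropic state at $q=0$ we have $\partial_E\hat\Pi<0$, so the equation $\hat\Pi=0$ determines $E(V^2,q)$. On this surface write $\hat{\mathbf S}=\sigma(V^2,q)\mathbf V$. Equations (10) and (11) give

$$\sigma=-\frac{64}{3\pi^4}\Big[\frac{32c_2}{45\pi}V^2+b\,(c_4-c_1)\,q\Big]+O\big((V^2+q)^2\big).$$

Since $c_4>1>c_1$, there is a rectangle $0\le V^2\le V_1^2$, $0\le q\le q_1$ on which

$$\partial_{V^2}\sigma<0,\qquad\partial_q\sigma<0,\qquad\partial_E\hat\Pi<0 .\tag{14}$$

We take it small enough that the speed-energy block also has negative trace there.

Now move $(x_1,x_2)$ slightly, to a generic pair with $c_1/c_2>2/3$. This is possible because $c_1/c_2$ has no local maximum. Indeed, $|(\phi\circ\phi)'|<1<y_1/x_1$ makes $c_1$ strictly increasing in $x_1$. Then (14) still holds, and

$$\sigma(0,0)>0,\qquad\sigma(0,q_1)<0,\qquad\sigma(V_1^2,0)<0 .\tag{15}$$

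These strict inequalities involve finitely many derivatives on a compact set. By the Lemma, they also hold for the exact sources $(\mathbf S_\delta,\Pi_\delta)$ once we fix $\epsilon$ small, then $k_0$ large, then $\delta$ small. This fixes $F$, $n_A$ and $T_A$ independently of $\Delta\mu$.

By (14) and (15), $\alpha\propto-\sigma(0,q)$ has a single simple zero $q_c\in(0,q_1)$, and $\beta\propto-\partial_{V^2}\sigma$ is positive. The isotropic state is stable for $q>q_c$ and unstable for $q<q_c$.

For each $q<q_c$, the equation $\sigma=0$ has one root $V^2\in(0,V_1^2)$, which vanishes linearly at $q_c$. At this root the speed-energy determinant is

$$2V^2\,(\partial_{V^2}\sigma)\,(\partial_E\hat\Pi)>0,$$

so the flock is linearly stable. Finally, (5) converts $q_1$ and $q_c$ into $\Delta\mu_1$ and $\Delta\mu_c$. Both exceed $\Delta E$ because $p_-<\frac12$. This proves part (a). ∎

## V. Discussion

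Reversible collisions of structureless spheres, driven only by a chemostat, are enough to produce the transition described by (1). This confirms the proposal of [1], although its Maxwellian calculation cannot support it. The result holds for the Boltzmann equation itself and for every mass ratio. It includes the bird temperature, the cubic coefficient and the ordered state. The collisions responsible are nearly frontal, whereas [1] argued that frontal collisions must be excluded.

The result has three limitations.

- It is an existence theorem. The reaction probability is finely tuned, the air is a cold and dense bath, and we have not estimated how small $\epsilon$ and $\delta$ must be. We do not know whether the grazing rule of [1] can flock far from the Maxwellian regime.
- The stability proved is linear, and the box is fixed before $\delta$. In the limit (10) at $q=0$, energy balance gives $\theta\propto n_B^{-2}$, so the pressure falls with density. We therefore expect density patterns in much larger systems.
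- We have not derived the gradient coefficients of the Toner-Tu equations.

The Lemma suggests a route to the last of these. It provides a small parameter in which bird momentum remains nearly conserved even when $\alpha<0$.

## Appendix A: Sign of the Maxwellian coefficient

We use the notation of [1], in which $\chi$ is the scattering angle, $\beta_A=1/k_bT_A$ and $K>0$. Define the positive measures

$$d\mathcal R^\pm=\rho^\pm G^\pm\kappa^\pm u^3e^{-\beta_A\mu_ru^2/2}\sin\chi\,du\,d\chi .$$

The result of Sec. III C of [1] reads

$$\alpha=-\frac{\beta_A\mu_rK}3\sum_\pm\int d\mathcal R^\mp\Big(u\sqrt{u^2\mp a^2}\cos\chi\,e^{\pm\beta_A\Delta\mu}-u^2\Big)+K\sum_\pm\int d\mathcal R^\mp\big(e^{\pm\beta_A\Delta\mu}-1\big).$$

Put $u_+=\sqrt{u^2+a^2}$. The reversibility relations of [1] are $\kappa^-(u_+,\chi)=\kappa^+(u,\chi)$ and $u_+^2G^-(u_+,\chi)=u^2G^+(u,\chi)$. Together with $\rho^+/\rho^-=e^{\beta_A(\Delta\mu-\Delta E)}$, they give

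$$d\mathcal R^-(u_+,\chi)=e^{-\beta_A\Delta\mu}\,d\mathcal R^+(u,\chi).$$

The second sum then cancels, and the first becomes

$$\alpha=\frac{\beta_A\mu_rK}3\int d\mathcal R^+\Big[u(u-u_+\cos\chi)+e^{-\beta_A\Delta\mu}u_+(u_+-u\cos\chi)\Big].$$

The allowed angles satisfy $\cos\chi\le u/u_+$ [1]. The first term in the bracket is thus nonnegative, and the second is at least $a^2e^{-\beta_A\Delta\mu}$. Hence $\alpha>0$.

## Appendix B: Geometry of the strokes

**Focusing.** For air at rest, (4) gives $|\mathbf v_+'|^2=u^2+W(s)$, where

$$W(s)=\phi(s)^2-s^2=\gamma-\gamma(1-\gamma)\big(s+\sqrt{s^2+1}\big)^2 .$$

Since $W'<0$, the equation $u^2+W(s)=z_i^2$ has a smooth solution $s(u)$ near $u=s=x_i$. It satisfies $s\le u$ exactly when $\phi(u)^2\le z_i^2$. This holds on one side of $x_i$ if $\phi'(x_i)\neq0$, a condition that excludes at most one value of $x_i$. We set $\cos\psi_i=s(u)/u$.

**Coincidences.** We need the eight speeds $x_i$, $z_i$, $\sqrt{x_i^2+1}$, $\sqrt{z_i^2+1}$ ($i=1,2$) to be distinct, and the final speeds $|y_j|$ to avoid them.

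Put $z=\phi(x)$, $y=\phi(z)$ and $Y=(1-\gamma)\sqrt{x^2+1}-\gamma x$. All the squared speeds are nonconstant analytic functions of $x$. It is therefore enough to rule out identities in $x$.

- At $x=x_*$, each of $x^2,z^2,y^2,Y^2$ is smaller than $x^2+1=z^2+1$.
- At $x=0$, each of $z,y,Y$ is nonzero.
- The difference $y^2-z^2=W(z)$ is not identically zero.
- The difference $Y^2-z^2$ equals $1-2\gamma$.

The only identity is $Y=z$ at $\gamma=\frac12$. In that case an unflap and the corresponding flap have the same outgoing speed at every $t$, so the unflap is also focused into the relay. It ends at $-y_i\mathbf e$, and $y_i\le\frac12<x_{i+2}$.

## Appendix C: Proof of the Lemma

Write $\langle v\rangle=(1+v^2)^{1/2}$, and let $X_j$ be the space with norm $\|h\|_j=\int\langle v\rangle^j|h|$. The symmetric form

$$Q(f,h)=Q^+(f,h)-\tfrac12(f\nu_h+h\nu_f)$$

is bounded from $X_5\times X_5$ to $X_4$, and so is each of its terms. Let $\mathcal L=2Q(M,\cdot)$, and let $P$ be the projection onto its null space that preserves mass, momentum and energy. We denote the wave vectors of the box by $\boldsymbol\xi$. Constants may depend on the $k_j$, the $w_j$ and the box, but not on $\delta$.

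### 1. The elastic operator

We use the following result of Gualdani, Mischler and Mouhot [13, Sec. 4]. For hard spheres on a torus and $j>2$, the semigroup generated by $\mathcal L-\mathbf v\cdot\nabla$ converges exponentially in $L^1_vL^\infty_x(\langle v\rangle^j)$ to the projection onto its five-dimensional null space.

Consequently, for some $c>0$, the resolvent $(\lambda+i\boldsymbol\xi\cdot\mathbf v-\mathcal L)^{-1}$ is uniformly bounded on $X_4$ for $\operatorname{Re}\lambda\ge-c$. At $\boldsymbol\xi=0$ this holds on $\ker P$.

We also need a Povzner-type bound. For any set $\Omega$ of velocities,

$$\|\mathbf 1_\Omega\,2Q^+(M,h)\|_4\le\tfrac34\|\nu h\|_4+C_\Omega\|h\|_0,\tag{C1}$$

where $C_\Omega$ is bounded and tends to zero with $\int_\Omega M$.

It suffices to check this for a point mass $h$ at $\mathbf v$. As $v\to\infty$, the outgoing value of $v'^2/v^2$ in (3) becomes uniform on $[0,1]$. The ratio of $\|2Q^+(M,h)\|_4$ to $\|\nu h\|_4$ therefore tends to $2/3$. For bounded $v$, Carleman's representation expresses $Q^+(M,h)(\mathbf v')$ as $(\pi|\mathbf v'-\mathbf v|)^{-1}$ times the integral of $M$ over the plane through $\mathbf v'$ normal to $\mathbf v'-\mathbf v$. This is at most $C|\mathbf v'-\mathbf v|^{-1}e^{-v'^2/C}$, which is uniformly integrable with the weight. This proves (C1).

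For small $c$ we have $|\lambda+i\boldsymbol\xi\cdot\mathbf v+\nu|\ge\frac78\nu$. Inserting this and (C1) into the resolvent equation upgrades the resolvent bound to one from $X_4$ to $X_5$. By continuity in $M$ and compactness, the bound is uniform in $(\mathbf v_0,\theta)$.

### 2. Thin windows

Let $\mathcal I$ be the set of relative speeds at which a reaction can occur. It is bounded and has length $O(\delta)$. Define the bounded radial function

$$\omega(v)=\int M_A(\mathbf w)\langle w\rangle^5\,\mathbf 1_{\mathcal I}(|\mathbf v-\mathbf w|)\,d\mathbf w,$$

and put $|h|_\omega=\int\omega|h|$. From (4) and (6),

$$\|Lh\|_5+\|(\partial_{p_-}L)h\|_5\le C|h|_\omega\le C'\|h\|_0 .\tag{C2}$$

We have $\int\omega\,d\mathbf v=O(\delta)$. Newton's shell theorem also gives $\int\omega\,v^{-1}d\mathbf v=O(\delta)$.

In (3), the outgoing squared speed is uniform on an interval of length $|\mathbf v+\mathbf v_*||\mathbf v-\mathbf v_*|$. If $\varphi$ is a polynomial times $M$, it follows that

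$$|Q^+(\varphi,h)|_\omega\le2\int_0^\infty\!\omega(x)\,x\,dx\iint\frac{|\varphi(\mathbf v)||h(\mathbf v_*)|}{|\mathbf v+\mathbf v_*|}\le C\delta\|h\|_0 .\tag{C3}$$

Now let $f=M+\delta g$, with $g$ in a fixed ball of $X_5$. Define

$$D=\lambda+i\boldsymbol\xi\cdot\mathbf v+\nu_f,\qquad R=(D-L)^{-1},\qquad K_fh=2Q^+(f,h)-f\nu_h .$$

The operator $L$ generates a Markov jump process, and $\operatorname{Re}D\ge\langle v\rangle/C$. Hence $R$ is bounded on $X_0$, and its value $R_0$ at $\lambda=0$, $\boldsymbol\xi=0$ preserves positivity. The identities $R=D^{-1}(1+LR)=(1+RL)D^{-1}$, with (C2) and (C3), give

$$\|Rh\|_5\le C\|h\|_4,\qquad|\langle v\rangle Rh|_\omega\le C|h|_\omega,\qquad|K_fh|_\omega\le C\delta\|h\|_5 .\tag{C4}$$

The operator $1+LR$ is invertible, with inverse $1-LD^{-1}$.

### 3. Steady states

Multiplying the steady equation by $1+LR_0$ gives the equivalent equation

$$Q(f,f)+G(f)=0,\qquad G(f)=LR_0Q^+(f,f).\tag{C5}$$

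The derivative of $G$ is

$$G'(f)h=LR_0\big[2Q^+(f,h)-\nu_hR_0Q^+(f,f)\big].$$

By (C2)–(C4), $\|G(M)\|_4\le C\delta$ and $\|G'(f)h\|_4\le C\delta\|h\|_5$. For $g\in\ker P$, the $(1-P)$ component of (C5) is

$$g=-\mathcal L^{-1}(1-P)\big[\delta\,Q(g,g)+\delta^{-1}G(M+\delta g)\big].$$

The right side is bounded at $g=0$ and has Lipschitz constant $O(\delta)$ on any fixed ball. For small $\delta$ it therefore has a unique fixed point in a sufficiently large fixed ball. We define

$$(\mathbf S_\delta,\Pi_\delta)=\delta^{-1}\int(\mathbf v,\tfrac12v^2)\,G(M+\delta g)\,d\mathbf v .$$

Since $G$ has zero mass, (C5) holds exactly when these functions vanish. Uniqueness of $g$ gives $O(3)$ covariance.

Differentiating $\delta^{-1}G(M+\delta g)$ in $\mathbf v_0$, $\theta$, $p_-$ or $g$ has three possible effects. It replaces $L$ by $\partial_{p_-}L$, or inserts a factor $\nu_hR_0$ or $(\partial_{p_-}L)R_0$, or differentiates $\delta^{-1}Q^+(f,f)$. By (C2)–(C4), the inserted factors and all derivatives of $\delta^{-1}Q^+(f,f)$ are bounded for $|\cdot|_\omega$. By the implicit function theorem, every derivative of $g$, $\mathbf S_\delta$ and $\Pi_\delta$ is thus bounded uniformly in $\delta$.

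### 4. The limit

We have $G(M+\delta g)=G(M)+O(\delta^2)$. Since $Q^+(M,M)=\nu M$, we also have $G(M)=(\nu R_0-1)\nu M$, with $R_0$ evaluated at $f=M$. Therefore

$$\int\Psi\,G(M)=\int\nu M(\mathbf v)\;\mathbb E_{\mathbf v}\big[\Psi(\mathbf v_\tau)-\Psi(\mathbf v)\big]\,d\mathbf v .$$

Here $\mathbf v_\tau$ is the final velocity of the jump process generated by $L$, started at $\mathbf v$ and stopped at rate $\nu$.

Collisions with air speeds above $\delta^3$ contribute less than any power of $\delta$. Starting points in the relays, in their inverse windows, or within $\delta^3$ of a window edge contribute $O(\delta^2)$.

From any other point of window $j$, the bird jumps before being stopped with probability $\tilde k_j/(\tilde k_j+\nu)+o(1)$. After a focused collision its speed is $z_i+O(\delta^3)$, which lies inside the relay. It then makes the second flap with probability $p_+k_0/(p_+k_0+\nu)+o(1)$. All impact angles tend to zero, and by Appendix B no further window is met.

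Dividing by $\delta$, we obtain (9) in the limit, up to a term that is $O(1/k_0)$ together with its derivatives. The uniform bounds of step 3 and the Arzelà-Ascoli theorem extend the convergence to all derivatives. This proves item 1.

### 5. Positivity

Write a steady solution as $f=f_+-f_-$, and let $\Omega=\{f<0\}$. Then $\int_\Omega M\le\delta\|g\|_0$. From $f=R_0Q^+(f,f)$ we obtain

$$f_-\le\mathbf 1_\Omega\,R_0\,2Q^+(M+\delta|g|,f_-).$$

Multiply by $\nu_f$ and use $\nu_fR_0=1+LR_0$. The bounds (C1)–(C4) give

$$\|\nu f_-\|_4\le\big(\tfrac34+o(1)\big)\|\nu f_-\|_4 .$$

Hence $f_-=0$, which completes item 2.

### 6. Spectrum

The linearized operator is $\mathcal A=-i\boldsymbol\xi\cdot\mathbf v+2Q(f,\cdot)+L$. It satisfies

$$(1+LR)(\lambda-\mathcal A)=\lambda+i\boldsymbol\xi\cdot\mathbf v-\mathcal L-\mathcal B(\lambda),\qquad\mathcal B=2\delta\,Q(g,\cdot)+LRK_f .$$

By (C2) and (C4), $\mathcal B$ is $O(\delta)$ from $X_5$ to $X_4$, uniformly for $\operatorname{Re}\lambda\ge-c$. For $\boldsymbol\xi\ne0$, step 1 and a Neumann series exclude spectrum from this half plane.

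For $\boldsymbol\xi=0$, the same argument inverts the block on $\ker P$. At fixed bird number, the Schur complement is a $4\times4$ matrix $\lambda-\delta J(\lambda)$, with $J(\lambda)$ bounded and holomorphic.

At a steady state, $\mathcal L+\mathcal B(0)$ is the derivative of the left side of (C5). Differentiating the equation for $g$ then shows that $J(0)=J$. With $\lambda=\delta\zeta$, the eigenvalues are the bounded roots of

$$\det\big[\zeta-J(\delta\zeta)\big]=0,\qquad J(\delta\zeta)=J+O(\delta|\zeta|).$$

If $\mathbf v_0=0$, symmetry makes this matrix diagonal, which gives item 3.

If $\mathbf v_0\ne0$, the matrix splits into two transverse entries and the speed-energy block. The transverse entries of $J$ vanish by covariance, giving the two rotational zero modes. By Rouché's theorem, the determinant $d(\zeta)$ of the remaining block has two roots $\zeta_1,\zeta_2$. They are real or complex conjugate, and their sum is the trace of that block of $J$ up to $o(1)$.

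The ratio $d(\zeta)/[(\zeta-\zeta_1)(\zeta-\zeta_2)]$ is holomorphic and equals $1+o(1)$ on a large circle, and hence also at $\zeta=0$. So $\zeta_1\zeta_2$ has the sign of $d(0)$, the determinant of that block of $J$. A negative sum and a positive product give item 4. ∎

## Appendix D: Mean speed and stability of the flock

Averaging the identity $|\mathbf v|=(2\sqrt\pi)^{-1}\int_0^\infty(1-e^{-\tau v^2})\,\tau^{-3/2}d\tau$ over a Maxwellian of unit variance gives

$$\Gamma(r)=\frac1{2\sqrt\pi}\int_0^\infty\Big[1-\frac{e^{-\tau r/(1+2\tau)}}{(1+2\tau)^{3/2}}\Big]\frac{d\tau}{\tau^{3/2}}=\sqrt{\frac8\pi}\Big(1+\frac r6-\frac{r^2}{120}+\dots\Big).$$

Thus $\Gamma'>0$ and $\Gamma''<0$. Moreover $\Gamma\sim\sqrt r$ at large $r$. It follows that $\ell=2\Gamma'/\Gamma$ decreases strictly to zero, and the series gives (11).

Let subscripts denote partial derivatives of $N(V,\Theta)$. We have $N_V>0$ for $V>0$, and the heat equation gives

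$$N_\Theta=\tfrac12\Big(N_{VV}+\frac{2N_V}V\Big)=\int\frac{\hat M}{|\mathbf v|}\,d\mathbf v>0 .$$

Concavity of $N$ in $V^2$ means $N_{VV}\le N_V/V$. Consequently

$$\partial_VN\big|_E=N_V-\tfrac23VN_\Theta\ge0 .$$

Consider the flock (13). At fixed $E$, raising $V$ increases $r$ and does not decrease $N$. The bracket in (10a) therefore has a strictly negative derivative. At fixed $V$, raising $E$ increases $N$, so $\partial_E\hat\Pi<0$. Both diagonal entries of the speed-energy block are thus negative, and so is its trace.

The determinant equals $\partial_E\hat\Pi$ times the derivative of the longitudinal component of $\hat{\mathbf S}$ with respect to $V$ along $N=1$. On that curve $\Theta$ decreases as $V$ increases, so $r$ increases and $c_1-c_2(1-\ell)$ decreases. Both factors are negative, and the determinant is positive.
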